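# Hyperbolic event structures and finite safe Petri nets: a counterexample, an exact criterion, and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thiagarajan conjectured that every regular event structure is the unfolding of a finite 1-safe Petri net. Chalopin and Chepoi refuted this. They conjectured that it remains true for hyperbolic event structures, and that it is undecidable whether it holds for a given event structure. We disprove the first conjecture, even for confusion-free event structures, and determine exactly which hyperbolic event structures are unfoldings. We then use this criterion to prove the second conjecture.

## 1. Introduction

An event structure is *regular* if it has finite degree and finitely many futures up to isomorphism. We call it an *unfolding* if it is isomorphic to the event structure of a finite 1-safe Petri net. Further definitions are in Section 2. Every unfolding is regular, and Thiagarajan [Th] conjectured the converse.

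### Previous results

The conjecture is known to hold in the following cases:

- conflict-free event structures (Nielsen and Thiagarajan [NT]);
- context-free domains (Badouel, Darondeau and Raoult [BDR]);
- futures in the universal cover of a finite directed special cube complex, which are in fact exactly the unfoldings (Chalopin and Chepoi [CC1, CC2]);
- strongly regular event structures for which the *whole universal cover* is hyperbolic ([CC1], using Agol's theorem [Ag]).

Chalopin and Chepoi [CC1] disproved the general conjecture with a strongly regular example that contains an infinite grid. The same example disproves a variant in [BDR] that assumes bounded ♮-cliques.

Hyperbolic event structures of finite degree are known to have finite nice labellings, by an argument of Haglund (see [CC2, §2.1]). Without hyperbolicity this fails already in degree three (Davies and Petyt [DP]). A finite net, however, requires a labelling that is also *regular*.

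The concluding section of [CC1] poses the following problems.

1. **Conjecture:** Thiagarajan's conjecture holds for hyperbolic domains.
2. **Conjecture:** no algorithm decides whether a regular event domain has a regular nice labelling.
3. Does Thiagarajan's conjecture hold for confusion-free event structures?
4. Is every regular event structure strongly regular?

To our knowledge all four have remained open.

### New results

We settle all four. The first theorem answers 1, 3 and 4 negatively.

**Theorem A.** There are continuum many pairwise non-isomorphic regular event structures that are hyperbolic and confusion-free and have bounded ♮-cliques, but are not unfoldings, have no regular nice labelling, and are not strongly regular.

The obstruction comes from infinite automorphism groups of futures. Call an event structure of finite degree **tame** if the edges of its domain can be coloured with finitely many colours so that

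- there are finitely many coloured futures up to isomorphism, and
- each coloured future has a finite automorphism group.

The colouring need not respect events: opposite edges of a square may have different colours.

**Theorem B.** A hyperbolic event structure is an unfolding if and only if it is tame. In particular, every hyperbolic strongly regular event structure is an unfolding. So is every hyperbolic regular event structure whose futures have finite automorphism groups.

This extends the hyperbolic theorem of [CC1]. It needs no ambient complex, requires only the domain to be hyperbolic, and does not use Agol's theorem. The extra generality lets us prove Conjecture 2.

**Theorem C.** Given a finite directed nonpositively curved square complex and a vertex, it is undecidable whether the associated strongly regular event structure is an unfolding. It is also undecidable whether it has a regular nice labelling.

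### Method

The behaviour can be written as a propositional theory in conjunctive normal form, as in van Glabbeek and Plotkin [GP], who turn each clause into a place. Their net has one transition per event, so it is infinite here. We fold the theory by identifying variables, without identifying a pair that shares a clause with a concurrent pair. Hyperbolicity lets us charge each clause to one of its variables, with boundedly many clauses per variable. The folding then becomes a colouring problem, which we solve by a finite automaton.

Ideas we borrow are automatic structures for hyperbolic groups [Ep], transitive fraternal augmentations [NO], and twisted parity gadgets [CFI]. Deriving undecidability from a hyperbolic theorem and deterministic tile sets was proposed in [CC1]. The aperiodic half of Section 7 follows their argument.

## 2. Preliminaries

### Event structures

An *event structure* $\mathcal E=(E,\le,\#)$ is a poset in which every set ${\downarrow}e=\{d:d\le e\}$ is finite, together with an irreflexive symmetric *conflict* relation such that $d\,\#\,e\le f$ implies $d\,\#\,f$. Incomparable events that are not in conflict are *concurrent*. A conflict $e\,\#\,f$ is *minimal* if no other pair $e'\le e$, $f'\le f$ is in conflict. The structure is *confusion-free* if "equal or in minimal conflict" is an equivalence relation and equivalent events have the same strict predecessors.

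A *configuration* is a finite, downward closed, conflict-free set. An event $e\notin x$ is *enabled* at $x$ if $x\cup\{e\}$ is a configuration. The *domain* is the directed graph of configurations with edges $x\to x\cup\{e\}$. Its undirected distance is $d(x,y)=|x\triangle y|$.

The *degree* $\Delta$ is the supremum of the out-degrees. In-degrees are also at most $\Delta$, since all maximal events of $x$ are enabled once they are all removed. So in finite degree, balls of any given radius have bounded size.

The *future* $F(x)$ is the subgraph on the configurations containing $x$. It is the domain of the *residual* of $x$, which consists of the events outside $x$ that conflict with nothing in $x$. Isomorphisms of futures correspond to isomorphisms of residuals [NPW].

A labelling of events by a finite alphabet also labels the edges of the domain. It is *nice* if edges leaving the same vertex have distinct labels. It is *regular* if there are finitely many labelled futures up to isomorphism.

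A cube complex is *directed* if its edges are oriented so that opposite edges of each square agree. In the universal cover of a finite directed nonpositively curved cube complex, the subgraph reachable from any vertex is the domain of a regular event structure [CC1]. These structures are called *strongly regular*.

**Observation 1.** Event structures with a regular nice labelling are tame, and so are strongly regular event structures.

*Proof.* Colour an edge by its label in the first case, and by its image in the finite complex in the second. There are finitely many coloured futures, by definition or by deck transformations. Edges leaving a vertex have distinct colours, so coloured futures have no nontrivial automorphisms. ∎

### Clauses and foldings

The configurations are the finite models of the clauses

- $e\Rightarrow d$, for $d$ an immediate predecessor of $e$;
- $d\wedge e\Rightarrow\bot$, for $d,e$ in minimal conflict.

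In both cases we call $\{d,e\}$ a *clause pair*. In the net that [GP] associates with this theory, two distinct transitions share a place exactly when they form a clause pair.

A **folding** is a labelling $\lambda$ of events by a finite alphabet such that:

- **(F1)** the two events of any clause pair or concurrent pair have distinct labels;
- **(F2)** no clause pair has the same image as a concurrent pair.

A *trace labelling* is a labelling by a finite alphabet that carries a reflexive symmetric *dependence* relation, subject to three conditions. Events in minimal conflict have distinct labels, clause pairs have dependent labels, and concurrent pairs do not have dependent labels.

Trace labellings are nice. Every folding is a trace labelling: declare two letters dependent if they are equal or form the image of a clause pair.

**Thiagarajan's theorem** [Th, Theorem 1]. An event structure is an unfolding if and only if it has a regular trace labelling.

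Distinct events $e,f$ are *♮-related* if they are concurrent, or in minimal conflict, or some event is concurrent with one and in minimal conflict with the other. A folding gives such events distinct labels. So the existence of a folding, regular or not, bounds the size of ♮-cliques.

### Hyperbolicity

The structure is *hyperbolic* if, for all configurations $w,x,y,z$, the two largest of
$$d(w,x)+d(y,z),\qquad d(w,y)+d(x,z),\qquad d(w,z)+d(x,y)$$
differ by at most a fixed constant.

Two configurations are *compatible* if their union is a configuration. Call $\mathcal E$ *$\delta$-thin*, for an integer $\delta\ge0$, if $\min(|x\setminus y|,|y\setminus x|)\le\delta$ for all compatible $x,y$. The next lemma is a form of the standard grid criterion for median graphs.

**Lemma 2.** An event structure is hyperbolic if and only if it is $\delta$-thin for some $\delta$.

*Proof.* Let $x,y$ be compatible, with $a=|x\setminus y|$ and $b=|y\setminus x|$. The three sums for $x\cap y,\ x\cup y,\ x,\ y$ are $2a+2b$, $2a$ and $2b$. So hyperbolicity bounds $\min(a,b)$.

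Conversely, take four configurations in a $\delta$-thin structure. For each of their three pairings, let $p_i$ count the events that lie in both members of one pair and in neither member of the other. The three sums are $s-2p_i$ for a common $s$.

Suppose two of the $p_i$ exceed $2\delta$. After renaming, more than $\delta$ events lie in exactly $w,x$, and more than $\delta$ lie in exactly $w,y$. Then $w\cap x$ and $w\cap y$ contradict thinness. So the two largest sums differ by at most $4\delta$. ∎

Since $|x\setminus y|-|y\setminus x|=|x|-|y|$, thinness gives
$$|x\setminus y|\le\delta+\max(0,|x|-|y|)\qquad\text{for compatible }x,y.\tag{1}$$
In particular, compatible configurations of equal size are at distance at most $2\delta$.

## 3. An automatic presentation

Throughout Sections 3 and 4, $\mathcal E$ is tame and $\delta$-thin.

Fix a colouring that witnesses tameness. For each isomorphism class $q$ of coloured futures choose a representative $F(r_q)$, with $r_{q_0}=\emptyset$ for the class $q_0$ of the whole domain. Number the successors of $r_q$ as $r_q^1,r_q^2,\dots$. Let $q\cdot i$ be the class of $F(r_q^i)$, and fix a coloured isomorphism
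$$\varphi_{q,i}:F(r_{q\cdot i})\to F(r_q^i).$$
The rule $(q,i)\mapsto q\cdot i$ is a finite partial automaton. For a word $w=i_1\cdots i_n$ readable from $q$, put
$$\theta_{q,w}=\varphi_{q,i_1}\circ\varphi_{q\cdot i_1,i_2}\circ\cdots,\qquad [w]_q=\theta_{q,w}(r_{q\cdot w}).$$
Then $\theta_{q,w}$ is a coloured isomorphism from $F(r_{q\cdot w})$ onto $F([w]_q)$, and
$$[uw]_q=\theta_{q,u}([w]_{q\cdot u}).\tag{2}$$

We omit the subscript $q_0$ and call $w$ a *code* of $[w]$. Codes correspond bijectively to directed paths from $\emptyset$, and $|w|=|[w]|$.

A relation on words is *regular* if a finite automaton recognises it when reading its padded arguments synchronously. Regular relations are closed under first-order definitions [KN].

A relation on configurations, possibly with further word arguments, is *automatic* if replacing configurations by all their codes gives a regular relation. A map to a finite set is automatic if its fibres are.

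**Lemma 3.** Equality of configurations is automatic.

*Proof.* View $L=\{(u,v):[u]=[v]\}$ as a language over pairs of letters. We show that it has finitely many left quotients.

Let $u,v$ have equal length and a nonempty quotient. Then $[u]$ and $[v]$ are compatible, and $z=[u]\cup[v]$ is within distance $\delta$ of both. Record
$$q=q_0\cdot u,\qquad q'=q_0\cdot v,\qquad z_1=\theta_u^{-1}(z),\qquad z_2=\theta_v^{-1}(z),$$
together with the coloured isomorphism $\psi=\theta_v^{-1}\theta_u:F(z_1)\to F(z_2)$.

There are finitely many such records. Indeed, $z_1$ and $z_2$ lie within distance $\delta$ of $r_q$ and $r_{q'}$, and tameness leaves finitely many choices of $\psi$.

By (2), $(uu',vv')\in L$ if and only if $u',v'$ are readable from $q,q'$ respectively, $[u']_q\in F(z_1)$, and $\psi([u']_q)=[v']_{q'}$. So the record determines the quotient. ∎

It follows that the following are automatic:

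- inclusion, since $x\subseteq y$ exactly when some code of $x$ is a prefix of some code of $y$;
- the linear order $\prec$ that compares least codes in length-lexicographic order;
- for each fixed $k$, the relations $|x|\le|y|+k$, $d(x,y)\le k$ and $|x\setminus y|\le k$, and the map $|x|\bmod k$.

Identify an event $e$ with ${\downarrow}e$. The events are then the configurations with exactly one incoming edge. So the set of events, the relations $\le$ and $\#$, and membership of an event in a configuration are automatic too.

**Lemma 4.** Every automatic labelling of events is regular.

*Proof.* There is a deterministic finite automaton whose state after a code $w$ determines both $q_0\cdot w$ and the label of the last edge of $w$. Suppose codes $u,v$ reach the same state. By (2), the isomorphism $\theta_v\theta_u^{-1}:F([u])\to F([v])$ sends $[uw]$ to $[vw]$. It preserves labels, because $uw$ and $vw$ also reach the same state. ∎

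## 4. Automatic colourings

**Lemma 5.** For each $r\ge1$ there is an automatic finite colouring of configurations in which distinct configurations at distance at most $r$ have distinct colours.

*Proof.* Let $M$ bound the size of balls of radius $4\delta$, and put $k=Mr$. Let $p(x)$ be the $\prec$-least in-neighbour of $x$, with $p(\emptyset)=\emptyset$. Put $\pi=p^k$. We claim that
$$|x|=|y|\ \text{ and }\ d(x,y)\le k\quad\Longrightarrow\quad d(\pi x,\pi y)\le4\delta.\tag{3}$$
If $|x|\le k$, both images are empty. Otherwise $x\cap y$ contains a configuration $z$ of size $|x|-k$. Each of $\pi x,\pi y$ has that size and is compatible with $z$. So (1) gives (3).

Write $x\rightsquigarrow y$ if $|x|=|y|$, $d(x,y)\le r$ and $\pi y\prec\pi x$. By (3), a $\rightsquigarrow$-path of $M$ steps would give $M+1$ distinct values of $\pi$ in one ball of radius $4\delta$. So the length $h(x)$ of a longest such path from $x$ is less than $M$.

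Let $j(x)$ count the $y\prec x$ with $\pi y=\pi x$. This number is bounded, since each such $y$ lies within distance $k$ of $\pi x$. Being bounded, $h$ and $j$ are first-order definable.

Colour $x$ by $(|x|\bmod(r+1),\ h(x),\ j(x))$. Let $0<d(x,y)\le r$. If the sizes of $x,y$ differ, so do the first coordinates. If the sizes agree and $\pi x\ne\pi y$, then $h(x)\ne h(y)$. If $\pi x=\pi y$, then $j(x)\ne j(y)$. ∎

An event can remain enabled for arbitrarily long. Hence the events of a clause pair or concurrent pair can be far apart as configurations. The next lemma deals with this.

**Lemma 6.** Let $R$ be an automatic irreflexive relation on configurations with out-degree at most $m$. Suppose that $xRy$ implies $|y\setminus x|\le K$, for a constant $K\ge1$. Then there is an automatic finite colouring $c$ with $c(x)\ne c(y)$ whenever $xRy$.

*Proof.* Put $C=K+\delta$. Call a pair $xRy$ *long* if $|y|\le|x|-C$. Every other pair in $R$ has $d(x,y)<2K+C$, so Lemma 5 provides a colouring that separates those pairs.

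For the long pairs define, by induction on size,
$$g(y)=\min\bigl(\{0,\dots,m\}\setminus\{g(z):yRz\text{ is long}\}\bigr).\tag{4}$$
This separates the long pairs. It suffices to show that $g$ is automatic, since we can then take the product of the two colourings. Put
$$T(x)=\{y:\ |y|\le|x|,\ |y\setminus x|\le C\}.$$

*The set $T(x)$ is closed under long pairs.* Let $y\in T(x)$ and let $yRz$ be long. The configurations $y\cap z$ and $y\cap x$ are compatible, and
$$|y\cap z|\le|z|\le|y|-C\le|y\cap x|.$$
By (1), $|(y\cap z)\setminus x|\le\delta$. Hence $|z\setminus x|\le K+\delta=C$, and $z\in T(x)$.

*The set $T(x)$ has boundedly many members of each size.* For $j\le|x|$ fix a configuration $x_j\subseteq x$ of size $j$. If $y\in T(x)$ has size $j$, then (1) gives $|(y\cap x)\setminus x_j|\le\delta$. So $d(y,x_j)\le2(C+\delta)$. Let $W$ bound the size of balls of this radius.

A function $T(x)\to\{0,\dots,m\}$ can therefore be written as a word $\omega=\omega_0\cdots\omega_{|x|}$ over $\{0,\dots,m\}^W$. Coordinate $i$ of $\omega_j$ holds the value at the $i$-th member of size $j$, in the order $\prec$.

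For each $a$, the relation "$y\in T(x)$ and $\omega$ assigns $a$ to $y$" is automatic in $(x,y,\omega)$. This is because the bounded rank $i$ of $y$ is first-order definable, and a synchronous automaton can read the letter $\omega_{|y|}$.

By closure and induction on size, the restriction of $g$ is the only function on $T(x)$ satisfying (4). So $g(x)=a$ if and only if some $\omega$ satisfies (4) at every $y\in T(x)$ and assigns $a$ to $x$. This is a first-order definition. ∎

## 5. Folding the clauses: proof of Theorem B

Let $\mathcal E$ be $\delta$-thin and of finite degree. Let $N_k(x)$ be the set of events that are maximal in some configuration within distance $k$ of $x$. For fixed $k$ these sets have bounded size, and $f\in N_k(x)$ implies $|{\downarrow}f\setminus x|\le k$.

**Lemma 7.** If $f,g\in N_k(x)$ and $|{\downarrow}f|\le|{\downarrow}g|$, then $f\in N_{4k+\delta}({\downarrow}g)$.

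*Proof.* Choose $y,z$ within distance $k$ of $x$, with $f$ maximal in $y$ and $g$ maximal in $z$. Put $p=y\cap{\downarrow}g$. Then $|{\downarrow}g\setminus p|\le|z\setminus y|\le2k$, so $|p|\ge|{\downarrow}f|-2k$.

Both $p$ and ${\downarrow}f$ lie in $y$, so (1) gives $|{\downarrow}f\setminus p|\le\delta+2k$. The configuration $p\cup{\downarrow}f\subseteq y$ has $f$ as a maximal event and is within distance $4k+\delta$ of ${\downarrow}g$. ∎

**Proposition 8.** The structure $\mathcal E$ has a folding. If $\mathcal E$ is tame, it has a regular folding.

*Proof.* Put $k=4+\delta$ and $O(e)=N_k({\downarrow}e)$.

Every clause pair and every concurrent pair lies in some $N_1(x)$. For an immediate predecessor of $e$, take $x={\downarrow}e\setminus\{e\}$. For $e,f$ concurrent or in minimal conflict, take $x=({\downarrow}e\cup{\downarrow}f)\setminus\{e,f\}$. By Lemma 7, each such pair satisfies
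$$f\in O(e)\quad\text{or}\quad e\in O(f).\tag{5}$$

For $g\ne e$, put $eRg$ if $g\in N_{4k+\delta}({\downarrow}e)$, or if $g\in O(f)$ for some $f\in O(e)$. This relation has bounded out-degree, say at most $m$, and $eRg$ implies $|{\downarrow}g\setminus{\downarrow}e|\le4k+\delta$.

Choose a finite colouring $c$ of events that separates $R$-related events. One exists by compactness, since every finite subgraph of $R$ has a vertex with at most $2m$ neighbours. If $\mathcal E$ is tame, then $R$ is automatic, and Lemma 6 lets us choose $c$ automatic. In either case:

1. $c$ is injective on each $O(e)$, by Lemma 7.
2. If $f\in O(e)$, $g\in O(f)$ and $c(g)=c(e)$, then $g=e$.

Define $\lambda(e)=(c(e),P(e),Q(e))$, where
$$P(e)=\{c(f):f\in O(e),\ \{e,f\}\text{ is a clause pair}\},$$
$$Q(e)=\{c(f):f\in O(e),\ e\text{ and }f\text{ are concurrent}\}.$$
By property 1, $P(e)\cap Q(e)=\emptyset$. Condition (F1) follows from (5).

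For (F2), suppose that $e,f$ are concurrent, that $\{e',f'\}$ is a clause pair, and that $\lambda(e)=\lambda(e')$ and $\lambda(f)=\lambda(f')$. By symmetry assume $f\in O(e)$, so that $c(f)\in Q(e)$.

If $f'\in O(e')$, then $c(f)\in P(e')=P(e)$, a contradiction. Otherwise $e'\in O(f')$ by (5), so $c(e)\in P(f')=P(f)$. Then some $g\in O(f)$ with $c(g)=c(e)$ forms a clause pair with $f$. Property 2 gives $g=e$, contradicting concurrency.

So $\lambda$ is a folding. If $c$ is automatic, then $\lambda$ is automatic, and hence regular by Lemma 4. ∎

**Proof of Theorem B.** A tame hyperbolic structure is an unfolding by Lemma 2, Proposition 8 and Thiagarajan's theorem. Conversely, an unfolding has a regular nice labelling, so it is tame. The two special cases follow from Observation 1 and from the constant edge colouring, respectively. ∎

## 6. The counterexample: proof of Theorem A

We put parity constraints on a sequence of longer and longer cycles. In all but finitely many residuals, the long cycles are broken into paths, where the constraints can be normalised. The whole structure still records one arbitrary bit for each cycle.

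### Nodes and scopes

Work on the circle $\mathbb R/16\mathbb Z$. The *nodes of level* $n\ge0$ are the points $(k+\frac12)4^{-n}$ with $k\in\mathbb Z$. Different levels are disjoint. Joining consecutive nodes of level $n$ gives a cycle $Z_n$ of even length.

Each node $q$ has an open arc $S(q)$, its *scope*:

- If $q$ has level $0$, then $S(q)=(q-8,q+8)$.
- If $q$ has level $n\ge1$, put $h=4^{-(n-1)}$, and let $t$ and $t+h$ be the nodes of level $n-1$ on either side of $q$. Then $S(q)=(t-h,\ t+2h)$.

Removing $q$ splits $S(q)$ into two open arcs $S^-(q)$ and $S^+(q)$. Write $p\lhd_s q$ if $S(q)\subseteq S^s(p)$, and $p\lhd q$ if this holds for some sign $s$. Comparing lengths shows that $p\lhd q$ forces $p$ to have smaller level than $q$. It also shows that, for $q$ of level $n\ge1$, each endpoint $p$ of $S(q)$ is a node of level $n-1$ with $p\lhd q$.

Distinct nodes $p,q$ *overlap* if their scopes meet and neither $p\lhd q$ nor $q\lhd p$.

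**Lemma 9.**

(a) $S(q)$ and $S(q')$ are disjoint if and only if $p\lhd_s q$ and $p\lhd_{-s}q'$ for some node $p$ and sign $s$.

(b) A node of level $n$ overlaps at most $C=320$ nodes of level at most $n$.

*Proof.* (a) The "if" direction is clear. Suppose the scopes are disjoint, so that both levels are positive. Let $G$ be the shorter closed gap between them, possibly a single point. Let $m$ be the least level of a node in $G$. The endpoints of $G$ are nodes one level below $q$ and $q'$ respectively. Hence both scopes have length at most $3\cdot4^{-m}$.

If $m\ge1$, take any node $p\in G$ of level $m$. The gap lies between two consecutive nodes of level $m-1$, and $S(p)$ extends $4\cdot4^{-m}$ beyond each of them. So $p$ works.

If $m=0$, take a node $p$ of level $0$ nearest to the midpoint of $G$. It lies in $G$. The two scopes lie on opposite sides of it, within distance $4+\frac12+3<8$. So again $p$ works.

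(b) Let $q$ have level $n$ and overlap a node $p$ of level at most $n$. Since $S(q)$ is connected, it contains $p$ or an endpoint of $S(p)$. That point is a node of level at most $n$. Such nodes are multiples of $4^{-n}/2$, so $S(q)$ contains at most $32$ of them. Each is an endpoint of the scopes of at most $9$ nodes. This leaves at most $32\cdot10$ choices of $p$. ∎

### The event structure

Let $\tau$ assign an element of $\mathbb Z/2$ to every edge of every $Z_n$. Let $\beta_n$ be the sum of $\tau$ over $Z_n$. The structure $\mathcal H_\tau$ has two kinds of events.

- For each node $q$ there are four *cell events* $(q,v)$, with $v\in\{-,+,0,1\}$. They form the *cell* of $q$. We call $(q,0)$ and $(q,1)$ *flags*.
- For each edge $qq'$ of a cycle $Z_n$, and each pair of flags $(q,i),(q',j)$ with $i+j=\tau(qq')$, there is one *test*. Its nodes are $q$ and $q'$.

The level of an event is the level of its nodes. The order is generated by putting $(p,s)<(q,v)$ whenever $p\lhd_s q$, and putting each test above its two flags. Events $e,f$ conflict if there are distinct events $e'\le e$ and $f'\le f$ in one cell.

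Pasts are finite because each level is finite. No event conflicts with itself. For a test, this holds because the scopes of consecutive nodes meet. The minimal conflicts are exactly the pairs within a cell, so $\mathcal H_\tau$ is confusion-free.

By Lemma 9(a), cell events $(p,v)$ and $(q,w)$ conflict exactly in the following cases, up to symmetry:
$$p=q\text{ and }v\ne w;\qquad p\lhd_s q\text{ and }v\ne s;\qquad S(p)\cap S(q)=\emptyset.\tag{6}$$
A test conflicts with an event exactly when one of its flags does.

**Lemma 10.** $\mathcal H_\tau$ is hyperbolic.

*Proof.* In a nonempty configuration, let $q$ be a node of greatest level that occurs. By (6), the node of any flag in the configuration equals or overlaps $q$. So a configuration has at most $C+1$ flags, and hence at most $C+1$ tests.

Let $x,y$ be compatible. Every event of $x\setminus y$ is concurrent with every event of $y\setminus x$, and concurrent cell events have overlapping nodes. If both differences contain $t$ cell events, the overlap graph therefore contains $K_{t,t}$. Charge each of its edges to an endpoint of greatest level. Lemma 9(b) gives $t^2\le2tC$, so $t\le 2C$. Thus $\mathcal H_\tau$ is $(3C+1)$-thin. ∎

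**Lemma 11.** $\mathcal H_\tau$ is regular.

*Proof.* Only finitely many configurations lie entirely in level $0$. Let $x$ be any other configuration, let $N\ge1$ be its greatest level, and let $(q,v)\in x$ have level $N$. Put
$$U=\{p:\ S(p)\cap S(q)\ne\emptyset,\ \text{and not }p\lhd q\}.$$
Let $E_U$ be the set of events all of whose nodes lie in $U$.

By (6), an event outside $E_U$ is either below $(q,v)$ or in conflict with it. So the residual of $x$ consists of the events of $E_U\setminus x$ that conflict with nothing in $x\cap E_U$. It is therefore determined up to isomorphism by:

- the relations $\lhd_\pm$, disjointness of scopes, and consecutiveness, on $U$;
- the restriction of $\tau$ to $U$;
- the set $x\cap E_U$.

We show that, after renaming flags, these data have finitely many isomorphism types. Split $U$ into the set $U_0$ of nodes of level at most $N$ and the set $U_1$ of the remaining nodes.

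*Data within $U_0$.* Lemma 9(b) gives $|U_0|\le C+1$, and every event of $x\cap E_U$ has its nodes in $U_0$. So there are finitely many possibilities for these data.

*Data within $U_1$.* Put $h=4^{-(N-1)}$, and extend $S(q)$ by $h$ at both ends to an arc $W$. This arc has length at most $5$ and contains the scopes of all nodes in $U_1$. Use coordinates on $W$ with origin at the left end of $S(q)$ and unit $h$. In these coordinates, the nodes of $U_1$ and their scopes are independent of $N$ and $q$.

Since $W$ is a proper arc, the nodes of $U_1$ induce a disjoint union of paths in the cycles $Z_n$. So there is a map $\sigma:U_1\to\mathbb Z/2$ with $\sigma(p)+\sigma(p')=\tau(pp')$ for all consecutive $p,p'\in U_1$. Renaming each flag $(p,i)$ as $(p,i+\sigma(p))$ makes $\tau$ zero on $U_1$.

*Data between $U_0$ and $U_1$.* The relations between $p\in U_0$ and the nodes of $U_1$ are determined by the sets $S^\pm(p)\cap W$. Their boundary points in $W$ are nodes of level at most $N$, whose coordinates lie in $\frac18\mathbb Z$. So there are finitely many possibilities here too.

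Hence there are finitely many residuals up to isomorphism. Each event of level $n\ge1$ has a predecessor of level $n-1$, so each configuration enables finitely many events. That number depends only on the type of the residual, so the degree is finite. ∎

**Lemma 12.** The sequence $(\beta_n)$ is an isomorphism invariant of $\mathcal H_\tau$. If $\mathcal H_\tau$ is tame, this sequence is eventually periodic.

*Proof.* The tests are the maximal events, and the flags are their immediate predecessors. A flag has level $n$ exactly when the longest chain ending at it has $n+1$ events.

Consider the graph whose vertices are the flags of level $n$ and whose edges are the tests of level $n$. It is a double cover of $Z_n$, and it is connected exactly when $\beta_n=1$. This proves invariance.

Now assume tameness. By Lemma 10, the results of Section 3 apply. In each cell choose the $\prec$-smaller flag, say $(q,\varepsilon(q))$. Call a test *chosen* if both its flags are chosen.

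An edge $qq'$ carries one chosen test if $\varepsilon(q)+\varepsilon(q')+\tau(qq')=0$, and none otherwise. These expressions sum to $\beta_n$ around $Z_n$, which has even length. So the number $a_n$ of chosen tests of level $n$ satisfies $a_n\equiv\beta_n\pmod2$. The least codes of the configurations ${\downarrow}m$, for $m$ a chosen test, form a regular language $L$.

Call a step $x\to x\cup\{e\}$ *raising* if $e$ is a cell event and $x$ has no cell event of the same level. This property is automatic, for the following reason. Cells and their consecutiveness are first-order definable. Moreover, two cell events of equal level in one configuration have meeting scopes, so their nodes are at most $24$ steps apart on their cycle.

A code of ${\downarrow}m$, for a test $m$ of level $n$, has exactly $n+1$ raising steps. Take a deterministic automaton for $L$ whose transitions also determine whether a step is raising. Delete the states that lie on no accepting run. Let $A_1$ and $A_0$ be the matrices counting its raising and non-raising transitions.

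Each $a_n$ is finite, so no cycle consists only of non-raising transitions. Thus $A_0$ is nilpotent. With $B=\sum_{j\ge0}A_0^j$, and initial and final vectors $u,v$, we get
$$a_n=u\,(BA_1)^{n+1}B\,v.$$
Powers of an integer matrix are eventually periodic modulo $2$, so $(\beta_n)$ is eventually periodic. ∎

**Proof of Theorem A.** For each binary sequence $\beta$ that is not eventually periodic, choose $\tau$ with these cycle sums. For example, put a single $1$ on $Z_n$ when $n$ is a perfect square, and $0$ on all other edges.

The resulting structures are confusion-free, hyperbolic and regular. They have bounded ♮-cliques by Proposition 8. By Lemma 12 they are pairwise non-isomorphic and not tame. Observation 1 and Thiagarajan's theorem give the remaining assertions. ∎

## 7. Undecidability: proof of Theorem C

A finite set of Wang tiles is *4-way deterministic* if the colours on any two adjacent sides determine at most one tile. We use two published results.

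- There is a 4-way deterministic tile set that tiles the plane but has no doubly periodic tiling (Kari and Papasoglu [KP]).
- It is undecidable whether a 4-way deterministic tile set tiles the plane (Lukkarila [Lu]).

Given a 4-way deterministic set $T_0$, let $T$ be its product with the Kari–Papasoglu set. Then $T$ is 4-way deterministic and has no doubly periodic tiling. It tiles the plane exactly when $T_0$ does. Rename its colours $1,\dots,k$, using disjoint colours for horizontal and vertical sides.

### The complex

Start with one vertex $o$, a directed loop for each colour, and a square for each tile. The sides of tiles are directed rightwards and upwards. For each colour $a$, add:

- vertices $u_a,v_a$ and edges $o\to u_a$, $o\to v_a$ and $u_a\to v_a$;
- a square between the paths $o\xrightarrow{a}o\to v_a$ and $o\to u_a\to v_a$;
- a directed path of length $a$ from $v_a$ through new vertices.

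By 4-way determinism, the tiles contribute a simple bipartite graph to the link of $o$. The extra squares add only pendant edges to this link, and every other link has at most one edge. So the complex is nonpositively curved. Let $\mathcal E_T$ be the strongly regular structure based at a lift of $o$. Its presentation is computable from $T_0$.

Call the lifts of $o$ *core* vertices. Their futures are infinite, whereas directed paths from other vertices have length at most $k+1$.

In a CAT(0) square complex every 4-cycle bounds a square. So for a core edge $x\to y$ of colour $a$, there is exactly one pair of non-core vertices $z',z$ with $x\to z'\to z$ and $y\to z$. The future of this $z$ is a path of length $a$. Consequently, **every isomorphism between futures preserves the colours of core edges.**

### If $T$ does not tile the plane

By compactness, $T$ tiles no $n\times n$ square for some $n$. Suppose that compatible configurations $x,y$ have $|x\setminus y|,\ |y\setminus x|\ge n+k+2$. Choose directed paths $(x_i)$ from $x\cap y$ to $x$ and $(y_j)$ from $x\cap y$ to $y$.

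The configurations $x_i\cup y_j$, for $0\le i,j\le n$, form a directed grid. Each starts a directed path of length $k+2$, so each is a core vertex. Every square of the grid is therefore a lift of a tile.

Opposite sides of a tile are both horizontal or both vertical. So one direction of the grid is horizontal throughout, and the other is vertical. We obtain a tiled $n\times n$ square, a contradiction.

Thus $\mathcal E_T$ is thin. By Lemma 2 and Theorem B it is an unfolding, and so it has a regular nice labelling.

### If $T$ tiles the plane

Lift a tiled quadrant to a directed grid $(x_{i,j})_{i,j\ge0}$ in the domain. Suppose there is a regular nice labelling. Then $F(x_{i,0})$ and $F(x_{i',0})$ are isomorphic as labelled futures for some $i<i'$.

Opposite edges of a square add the same event. So the vertical rays from $x_{i,0}$ and $x_{i',0}$ carry the same sequence of labels. Since the labelling is nice, the isomorphism maps one ray onto the other. Hence the two rays carry the same sequence of tile colours.

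In the same way, the horizontal rays from $x_{0,j}$ and $x_{0,j'}$ carry the same colours for some $j<j'$. The tiled rectangle $[i,i']\times[j,j']$ then has matching opposite sides. Repeating it gives a doubly periodic tiling, a contradiction. So $\mathcal E_T$ has no regular nice labelling and is not an unfolding.

Each of the two properties in Theorem C therefore holds for $\mathcal E_T$ exactly when $T_0$ does not tile the plane. Both are undecidable. ∎
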